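\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\PROB}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Proj}{Proj}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\LARGE\bfseries On the rate of convergence of a pretrained Transformer classifier learned by gradient descent}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
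\end{center}

\noindent\textbf{Abstract}\\
A Transformer encoder is pretrained on $N$ unlabeled texts by predicting masked tokens, and a classifier is then fitted on top of it to $n$ labeled texts. Both stages use projected gradient descent with polynomially many weights and steps. The attention weights are fixed, and the feedforward output weights at all depths are pretrained simultaneously from an arbitrary start. Two results are proved. First, if the aposteriori probability satisfies a hierarchical composition model whose inner functions are identified by the surrounding text, the classifier attains a dimension-free rate which is optimal in both $n$ and $N$ up to logarithms. Only the outermost function is paid for with labels. Second, if the text is observable along an unknown tree of any depth, pretraining succeeds at a cost polynomial in the length $l$ of the text, and of order $\log l$ labels suffice afterwards. Without unlabeled data, of order $l$ labels can be necessary. The second result also gives polynomial bounds for all nonsingular latent tree models with a bounded number of states.

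\section{Introduction}\label{se1}

A Transformer (Vaswani et al.\ (2017)) is usually turned into a text classifier in two stages. It first learns to predict masked words in a large unlabeled corpus, and it is then adapted to a small labeled sample (Devlin et al.\ (2019)). Both stages use gradient descent.

Gurevych, Kohler and \c{S}ahin (2021) showed that Transformer classifiers have a dimension-free rate of convergence in hierarchical composition models. Their estimate is an exact least squares fit to the labeled data. As the main open question they asked for a theory which includes pretraining and gradient descent. Kohler and Krzy\.zak (2023) treated gradient descent in the same model, but they need more than $e^{\sqrt n}$ randomly initialized encoders and in general obtain at most half of the optimal exponent. As they point out, the inner functions are then guessed and not learned. Kohler and Krzy\.zak (2025) obtain nearly optimal rates for over-parametrized feedforward networks. None of these papers uses unlabeled data.

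Much of the theory of pretraining starts from a good pretrained model or from an exact minimizer of an empirical risk, see Saunshi, Malladi and Arora (2021), Wei, Xie and Ma (2021), Ge et al.\ (2023) and Tinati and Tu (2026). Wu and Cai (2026) analyze such a minimizer for masked prediction by Transformers on hidden Markov trees. Mossel (2016), Cagnetta and Wyart (2024) and Korchinski, Favero and Wyart (2026) study how unlabeled data reveal a hidden hierarchy.

The closest guarantees for gradient methods in deep networks are supervised. Allen-Zhu and Li (2023) learn deep compositions of quadratic functions whose contributions decrease quickly with depth. Daniely (2026) trains a residual network layer by layer when binary labels are provided at all levels of a hierarchy. Ren et al.\ (2026) train a convolutional network layer by layer on a finite unambiguous grammar with a known balanced tree.

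In this paper we bound the misclassification probability of the whole two-stage procedure, optimization included. A text is a vector $x=(x^{(1)},\dots,x^{(l)})$ of $l\ge2$ tokens in $[0,1]^d$. Let $(X,Y)$ be a random text with a label in $\{0,1\}$, and put $m(x)=\PROB\{Y=1|X=x\}$. We observe copies $(X_1,Y_1),\dots,(X_n,Y_n)$ of $(X,Y)$ and copies $X_1',\dots,X_N'$ of $X$, all independent. The error of a classifier $\eta_n$ built from them is
\[
\cE(\eta_n)=\PROB\{\eta_n(X)\neq Y\}-\min_{\eta}\PROB\{\eta(X)\ne Y\}.
\]

For $S\subseteq[l]=\{1,\dots,l\}$ we write $x^S$ for the tokens in $S$ and $x^{-S}$ for the others. Pretraining is specified by a family $\cS$ of nonempty proper subsets of $[l]$, the \emph{visible sets}. For each $S\in\cS$ there is a finite nonempty set $\Phi_S$ of \emph{targets}, which are functions of $x^{-S}$ with values in $[0,1]$. A typical choice is all intervals, with the indicators of the masked words as targets. The best prediction of $\phi\in\Phi_S$ is
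\[
\mu_{S,\phi}(X)=\EXP\{\phi(X)\,|\,X^S\}.
\]

Unlabeled data can help only if the distribution of $X$ is linked to $m$. Our link is the distributional hypothesis of Harris (1954): the meaning of a phrase shows in the contexts in which it occurs. We formalize it in two ways.

\begin{definition}\label{de1}
Let $p=p'+s\geq 1$ with $p'\in\N_0$ and $0<s\le1$. For $g:\R^K\to\R^k$, let $\|g\|_p$ be the smallest $C$ such that all partial derivatives of $g$ of order $0,\dots,p'$ are bounded by $C$, and those of order $p'$ are H\"older continuous with exponent $s$ and constant $C$.
\end{definition}

\begin{definition}\label{de2}
Let $\cP\subset[1,\infty)\times\N$ be finite, let $(p_0,K_0)\in[1,\infty)\times\N$, and let $\bar p$ be the maximum of $2$, $p_0$ and all $p$ with $(p,K)\in\cP$. We say that $(X,Y)$ satisfies a \emph{distributional composition model} if there are $C>0$, $\cS_0\subseteq\cS$ and, for each $S\in\cS_0$, a function $h_S$ of $x^S$ and a compact set $A_S\subset\R^{k_S}$ with $h_S(X)\in A_S$ a.s., such that the following holds.

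\noindent\textbf{a)} For $S\in\cS_0$ we have $h_S=g_S(y_S)$, where $y_S\in\R^K$ and $\|g_S\|_p\le C$ for some $(p,K)\in\cP$. Here $y_S$ is a list of coordinates of $x^S$ and of whole vectors $h_{S'}$ with $S'\in\cS_0$, $S'\subsetneq S$. Likewise $m=g_0(y_0)$, where $\|g_0\|_{p_0}\le C$ and $y_0\in\R^{K_0}$ lists coordinates of $x$ and vectors $h_S$.

\noindent\textbf{b)} For $S\in\cS_0$ there are $\Phi_S'\subseteq\Phi_S$ and a map $\psi_S$ with $\|\psi_S\|_{\bar p}<\infty$, injective on $A_S$ and with derivative of rank $k_S$ on $A_S$, such that
\[
(\mu_{S,\phi}(X))_{\phi\in\Phi_S'}=\psi_S(h_S(X))\quad\text{a.s.}
\]
The model is \emph{complete} if $\cS_0=\cS$ and $\Phi'_S=\Phi_S$ for all $S$. Its \emph{frame} consists of $C$, $\cS_0$, the lists with their pairs $(p,K)$, and all $A_S$, $\Phi_S'$ and $\psi_S$.
\end{definition}

Part a) is a vector-valued form of the hierarchical composition model of Schmidt-Hieber (2020) and Kohler and Langer (2021). Part b) is the link. Our second model involves no composition at all. Call $O_S=(X^{-S},Y)$ the \emph{context} of $S$, and let $\Pi_S(\cdot|x)$ be its distribution given $X^S=x$, where $x$ ranges over a fixed set of probability one.

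\begin{definition}\label{de3}
We say that $(X,Y)$ is \emph{$(k,\Lambda)$-observable} if $[l]$ can be split recursively into two parts, down to singletons, so that the resulting tree has the following properties.

\noindent\textbf{a)} Every node $S$ other than the root and the leaves belongs to $\cS$, and there is a vector $\phi_S$ of $k$ targets from $\Phi_S$ such that any two mixtures $\nu,\nu'$ of the distributions $\Pi_S(\cdot|x)$ satisfy
\[
\TV(\nu,\nu')\le\Lambda\,\Big\|\int\phi_S\,d\nu-\int\phi_S\,d\nu'\Big\|.
\]
\textbf{b)} For every leaf $S$ we have $\TV(\Pi_S(\cdot|x),\Pi_S(\cdot|x'))\le\Lambda\|x-x'\|$.
\end{definition}

Under Definition \ref{de2} we show that
\begin{equation}\label{rate}
\cE(\eta_n)\le c\,\Big(\frac{\log n}{n}\Big)^{\frac{p_0}{2p_0+K_0}}
+c\max_{(p,K)\in\cP}\Big(\frac{\log N}{N}\Big)^{\frac{p}{2p+K}},
\end{equation}
and that neither exponent can be improved. The bound holds at every stationary point of the pretraining loss. Its constant, like that of Gurevych, Kohler and \c{S}ahin (2021), is exponential in the depth of the model, which matters for long texts. Under Definition \ref{de3} we show that this compounding of errors can be avoided altogether. The tree may be unknown and of depth $l-1$, and still the cost is polynomial in $l$ and the number of labels is logarithmic in $l$.

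Each unit of our network predicts a masked target, and later units use this prediction as an input. Representing a hidden state by predictions goes back to Littman, Sutton and Singh (2001) and is also used by Ren et al.\ (2026). Losses at hidden layers are due to Lee et al.\ (2015), and our geometric weighting of them resembles the decay assumed by Allen-Zhu and Li (2023). For \eqref{rate} we view each unit as an online learner in the sense of Zinkevich (2003). This gives a system of inequalities between the errors of the units, which we solve. For long texts we measure the error of a representation by the deficiency of Le Cam (1964), which adds along the tree with constant one. The increments are controlled by letting units refine their own predictions, an idea from multicalibration (H\'ebert-Johnson et al.\ (2018), Globus-Harris et al.\ (2023); see also Kearns, Roth and Ryu (2025)).

\subsection{Notation}
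We write $\|\cdot\|$ for the Euclidean norm, $z_+=\max\{z,0\}$, $\cL(\cdot)$ for a distribution, and $\TV(\nu,\nu')=\sup_A|\nu(A)-\nu'(A)|$. The Euclidean projection onto a closed convex set $\Theta$ is $\Proj_\Theta$. A point $\theta\in\Theta$ is \emph{stationary} for $F$ if $\langle\nabla F(\theta),\theta-\theta'\rangle\le0$ for all $\theta'\in\Theta$. The constant $c$ may change from line to line.

\subsection{Outline}
Section \ref{se2} defines the classifier and Section \ref{se3} states the results. Section \ref{se4} gives language models to which they apply and lists the differences from practice. Section \ref{se5} contains the proofs.

\section{Definition of a pretrained Transformer classifier}\label{se2}

We use the encoder of Gurevych, Kohler and \c{S}ahin (2021). It keeps a state $y_i$ for each position $i$, divided into one segment per attention head. A head finds the position $j$ which maximizes the score $\langle W_Qy_i,W_Ky_j\rangle$ and adds this score times $W_Vy_j$ to its segment of $y_i$. A feedforward layer then adds $W_2(W_1y_i+b_1)_++b_2$ to $y_i$. The initial state is $Ex^{(i)}+\pi_i$, with an embedding matrix $E$ and linearly independent position codes $\pi_i$.

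We train entries of the matrices $W_2$ and fix all other weights. It is easiest to describe the resulting function directly. Lemma \ref{le3} shows that an encoder of polynomial size computes it exactly, also with the sinusoidal position codes of Vaswani et al.\ (2017).

\paragraph{Blocks.}
Fix integers $q\ge3$, $Q\ge0$, $R,R'\ge1$ and a finite set $\cM\subset\N^2$. Let $B$ be the cardinal B-spline of degree $q$ with support $[0,q+1]$. The functions
\[
B_{M,b}(t)=B(Mt-b)\qquad(b=-RM-q,\dots,RM-1)
\]
are nonnegative and sum to one on $[-R,R]$. Let $u$ be a vector with components $u_a\in[-R,R]$. A \emph{channel} $H$ consists of a pair $(K,M)\in\cM$ and indices $a_1,\dots,a_{K+Q}$ of components of $u$, with repetitions allowed. A \emph{block} is the function
\[
G_\vartheta(u)=\sum_H\sum_b\vartheta_{H,b}\prod_{i=1}^{K}B_{M,b_i}(u_{a_i})\prod_{i=K+1}^{K+Q}B_{Q,b_i}(u_{a_i}),
\]
where $H$ runs over all channels. With $\mathbf e_i$ the $i$th unit vector, we call $\vartheta$ \emph{admissible} if
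\begin{equation}\label{adm}
\sum_H\max_b|\vartheta_{H,b}|\le R
\quad\text{and}\quad
\sum_HM\max_{b,\;i\le K}|\vartheta_{H,b+\mathbf e_i}-\vartheta_{H,b}|\le R'.
\end{equation}
Then $|G_\vartheta|\le R$. Let $K_{\max}$ be the largest $K$ used in any block below. We have $B'(t)=\tilde B(t)-\tilde B(t-1)$, with $\tilde B$ the B-spline of degree $q-1$. So summation by parts gives numbers $L_a(\vartheta)$ with
\begin{equation}\label{lip}
\Big|\frac{\partial G_\vartheta}{\partial u_a}\Big|\le L_a(\vartheta),
\qquad\sum_aL_a(\vartheta)\le L:=2+K_{\max}R'+2Q^2R.
\end{equation}

\paragraph{The network.}
Fix $\tau\in\N$. A \emph{unit} is a triple $v=(S,\phi,j)$ with $S\in\cS$, $\phi\in\Phi_S$ and $j\in[\tau]$. We write $S_v$, $\phi_v$ and $\mu_v$ for $S$, $\phi$ and $\mu_{S,\phi}$. Put $(S',\phi',j')\prec(S,\phi,j)$ if $S'\subsetneq S$, or if $S'=S$ and $j'<j$. The \emph{level} $r(v)$ is the number of units in a longest chain ending in $v$. Unit $v$ computes
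\[
z_v(\theta,x)=G_{\theta_v}(u_v),\qquad u_v=\big(x^{S_v},(z_w)_{w\prec v}\big).
\]
Thus $z_v$ does not depend on the masked tokens $x^{-S_v}$. Let $\Theta_v$ be the convex set of admissible $\theta_v$, and let $\Theta=\prod_v\Theta_v$. We denote the number of units by $V$, the largest level by $\kappa$, and the dimension of $\theta$ by $P$. Finally, put
\[
\lambda_0=1/(12VL^2).
\]

\paragraph{Pretraining.}
For $0<\lambda\le\lambda_0$ the loss is
\[
F(\theta)=\sum_v\frac{\lambda^{r(v)}}{2N}\Big(\sum_{i=1}^N|z_v(\theta,X_i')-\phi_v(X_i')|^2+\|\theta_v\|^2\Big).
\]
Starting from any $\theta^0\in\Theta$, we update all units simultaneously with step sizes $s_v$:
\begin{equation}\label{gd}
\theta_v^{t+1}=\Proj_{\Theta_v}\big(\theta_v^t-s_v\nabla_{\theta_v}F(\theta^t)\big).
\end{equation}
The gradient is the exact one, propagated back through all later units. The result is $\hat\theta=\theta^{\hat t}$, where $\hat t$ is drawn uniformly from $\{T,\dots,2T-1\}$.

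\paragraph{Fine-tuning.}
We add one block with input $u_0(x)=(x,(z_v(\hat\theta,x))_v)$, in which $\cM$ is replaced by a single pair $(K_0,M_0)$. Let $P_0$ be its number of weights. We apply projected gradient descent on its admissible set to
\[
F_0(\vartheta)=\frac1{2n}\Big(\sum_{i=1}^n|G_\vartheta(u_0(X_i))-Y_i|^2+\|\vartheta\|^2\Big),
\]
with step size $1/(nP_0)$. We draw the result $\hat\vartheta$ as above, with $(nP_0)^2$ in place of $T$. The classifier is
\[
\eta_n(x)=\mathbf 1\{m_n(x)\ge1/2\},\qquad m_n(x)=G_{\hat\vartheta}(u_0(x)).
\]

\section{Main results}\label{se3}

Our first theorem gives the rate of convergence for texts of fixed length.

\begin{theorem}\label{th1}
Let $(X,Y)$ satisfy a distributional composition model and let $n,N\ge3$. Choose $\tau=1$, $q\ge\max\{3,\bar p\}$,
\[
\cM=\Big\{\big(K,\lceil(N/\log N)^{\frac1{2p+K}}\rceil\big):(p,K)\in\cP\Big\},
\qquad M_0=\lceil(n/\log n)^{\frac1{2p_0+K_0}}\rceil,
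\]
and let $Q=R'=R$ be a constant which is sufficiently large for the frame. Assume one of the following.
\begin{enumerate}
\item[(i)] $\lambda\le\min\{\lambda_0,N^{-1/2}\}$, $s_v=\lambda^{-r(v)}/N$ and $T\ge N^2$.
\item[(ii)] The model is complete, $\lambda\le\lambda_0$, $s_v=1/N$ and $T\ge\lambda^{-\kappa}N^2$.
\end{enumerate}
Then \eqref{rate} holds, with a constant which depends only on the frame and on $d,l,V,q,R,\cP$. It also holds if $\hat\theta$ is replaced by any stationary point of $F$, chosen measurably from the unlabeled data.
\end{theorem}

\begin{remark}
The estimate is not told $\cS_0$, the lists $y_S$ or the maps $\psi_S$. It trains $O(N)+O(n)$ weights. With a constant $\lambda$ in case (ii), $O(N^2)+O(n^4)$ gradient steps suffice in both cases, and each projection is a convex quadratic program of polynomial size. So neither the statistical nor the computational exponents depend on $d\cdot l$. Case (ii) is ordinary projected gradient descent, with one step size and with weights $\lambda^{r(v)}$ that need not depend on the sample size.
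\end{remark}

Our second theorem concerns long texts.

\begin{theorem}\label{th2}
Let $(X,Y)$ be $(k,\Lambda)$-observable with $k\ge d$ and $\Lambda\ge1$, and let $0<\epsilon\le1$. Choose $q=3$, $Q=0$, $R=1$,
\[
\tau=R'=M=\lceil l^2\Lambda^6\epsilon^{-8}\rceil,\quad
\cM=\{(3k,M)\},\quad K_0=2k,\quad M_0=\lceil\Lambda\epsilon^{-2}\rceil,
\]
and $\lambda=N^{-8}$, $s_v=N^{-3}\lambda^{-r(v)}$, $T=N^5$. If
\[
N\ge P^5\qquad\text{and}\qquad n\ge M_0^{8k+2}\log P,
\]
then $\cE(\eta_n)\le c\,\epsilon$, where $c$ depends only on $k$.
\end{theorem}

\begin{remark}
Here $V=M\sum_S|\Phi_S|$ and $P\le V(dl+V)^{3k}(2M+3)^{3k}$. For fixed $k$ and $N=P^5$, the size of the network, the corpus and the number of steps are therefore polynomial in $l$, $\Lambda$, $1/\epsilon$ and the number of targets. The estimate is not told the tree. For fixed $k,\Lambda,\epsilon$ and polynomially many targets, $O(\log l)$ labels suffice.
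\end{remark}

Our last theorem shows that the rate \eqref{rate} is optimal, and that the saving of labels in Theorem \ref{th2} is due to pretraining. It applies to all classifiers, whatever their computational cost.

\begin{theorem}\label{th3}
\textbf{a)} Let $\cP=\{(p,K)\}$ and $d\ge\max\{K,K_0\}$. There are visible sets, targets, a frame of a complete model and $c>0$ such that, for all $n\ge1$, $N\ge0$ and every classifier, some distribution with this frame satisfies
\[
\cE(\eta_n)\ge c\,\max\Big\{n^{-\frac{p_0}{2p_0+K_0}},\,(n+N)^{-\frac p{2p+K}}\Big\}.
\]
\textbf{b)} Let $d=1$, let $\cS$ consist of all proper intervals, and let the targets be the masked tokens. If $1\le n+N\le(l-1)/10^4$, then for every classifier some $(1,2)$-observable distribution satisfies $\cE(\eta_n)\ge1/7$.
\end{theorem}

\begin{remark}
By moving half of the labeled texts to the corpus we can replace $N$ by $n+N$ in \eqref{rate}. So part a) matches Theorem \ref{th1} up to logarithms for every ratio of the two sample sizes.
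\end{remark}

\section{Models for natural language}\label{se4}

\subsection{Recurrent language models}
Suppose that a text is written from left to right. After $j$ tokens the writer is in a state $h_j=g_j(y_j)$, where $y_j$ lists a few earlier states and coordinates of tokens written so far. The next token has conditional mean $\psi_j(h_j)$, with $\psi_j$ as in Definition \ref{de2}. Let $m$ be a smooth function of a few states and coordinates. This is a complete model if $\cS$ consists of the proper prefixes and the targets are the coordinates of the next token. Pretraining is then next-token prediction with a fixed discount, and case (ii) of Theorem \ref{th1} applies. The functions $g_j$ and the pattern of dependence are arbitrary and unknown.

\subsection{Phrases and their contexts}
The next lemma shows that Definition \ref{de2} b) holds whenever the meaning $h_S$ of a phrase is a regular parameter for the rest of the text.

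\begin{lemma}\label{le1}
Suppose that, given $X^S$, the masked text $X^{-S}$ has density $f(\cdot|h_S(X))$ with respect to a finite measure $\nu$, and that $\sup_y\|f(y|\cdot)\|_{\bar p}<\infty$. Suppose that distinct $t\in A_S$ give distinct elements $f(\cdot|t)$ of $L_1(\nu)$, and that the $k_S$ partial derivatives with respect to $t$ are linearly independent in $L_1(\nu)$ for each $t\in A_S$. Then Definition \ref{de2} b) holds for $S$ if $\Phi_S'$ consists of all monomials in $x^{-S}$ up to a sufficiently large degree.
\end{lemma}

\begin{proof}
Put $\psi_\phi(t)=\int\phi(y)f(y|t)\,\nu(dy)$. A finite signed measure on a cube is determined by its moments. So the $\psi_\phi$ separate the points of $A_S$, and their gradients span $\R^{k_S}$ at each point. By compactness, finitely many of them have rank $k_S$ on all of $A_S$. These separate all distinct points of $A_S$ at distance less than some $\delta>0$. The remaining pairs form a compact set, so finitely many further monomials separate them.
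\end{proof}

\subsection{Latent trees and hidden Markov models}
Consider a binary tree of intervals with root $[l]$ and singleton leaves. Each node carries a hidden state in $[k]$, drawn from the state of its parent by a transition matrix which may depend on the edge. Each leaf emits a word from a vocabulary of size $D$, coded as $\{1/D,\dots,1\}$. The label is drawn from the state of the root. All these draws are conditionally independent. Call the model \emph{$\sigma$-nonsingular} if every transition and emission matrix $A$ satisfies $\|wA\|_1\ge\sigma\|w\|_1$ for all row vectors $w$.

\begin{corollary}\label{co1}
Let $\cS$ consist of all proper intervals and let the targets be the indicators of the masked words. Every $\sigma$-nonsingular latent tree model is $(k,\Lambda)$-observable with
\[
\Lambda=D\sqrt k\,\sigma^{-2}\,l^{\log_2(1/\sigma)}.
\]
Hence, for fixed $k$ and $\sigma$, the classifier reaches error $\epsilon$ with size, sample sizes and number of steps polynomial in $l$, $D$ and $1/\epsilon$. If every inner node has a leaf as a child, as in a hidden Markov model, the power of $l$ can be omitted from $\Lambda$.
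\end{corollary}

\begin{proof}
Definition \ref{de3} b) holds because $\Lambda\ge D$. Let $S$ be an inner node other than the root. Given the state of its parent, $X^S$ and $O_S$ are independent. So $\nu$ and $\nu'$ arise from two distributions of this state. If $w$ is their difference, then $\TV(\nu,\nu')\le\|w\|_1$.

Go from the parent to the sibling of $S$, and then always to the smaller child. A leaf is reached after at most $1+\log_2l$ steps, and after one step in the last case of the corollary. The distributions of the word at this leaf under $\nu$ and $\nu'$ therefore differ by at least $\sigma^{2+\log_2l}\|w\|_1$, respectively $\sigma^2\|w\|_1$, in the norm $\|\cdot\|_1$.

Choose $k$ columns of the emission matrix of this leaf with maximal absolute determinant. By Cramer's rule every column is a combination of these with coefficients in $[-1,1]$. If $\phi_S$ consists of the indicators of the $k$ chosen words, the above difference is thus at most $D\sqrt k\,\|\int\phi_S\,d(\nu-\nu')\|$.
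\end{proof}

Spectral methods learn such models in time polynomial also in $k$ (Mossel and Roch (2006), Hsu, Kakade and Zhang (2012)). The point of Corollary \ref{co1} is that gradient descent on a masked prediction loss suffices, with no step that reconstructs the tree.

\subsection{Comparison of theory and practice}
Several differences from practice remain. We use the squared loss, hard attention with fixed weights and a projection step, and we freeze the encoder during fine-tuning. Our loss favors small visible sets. For instance, if $\tau=1$ and $\cS$ contains all nonempty proper subsets, then $\lambda^{r(v)}$ is proportional to the probability of $S_v$ when each token is masked independently with probability $1/(1+\lambda)$. In Theorem \ref{th1} (i) and in Theorem \ref{th2}, $\lambda$ is so small that upper layers have little influence on lower ones, and the step sizes depend on the level. Finally, the polynomials in Theorem \ref{th2} have a large degree, which grows with $k$. We do not know whether Theorem \ref{th2} holds with equal weights for all masks.

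\section{Proofs}\label{se5}

We write $\EXP_X$ for the expectation with the data and the weights held fixed, and $\EXP_N$ for the average over $X_1',\dots,X_N'$. For a function of the weights and the text, put $\|f\|_*=(\EXP f(\hat\theta,X)^2)^{1/2}$, where the expectation is over everything. Let
\[
e_v=\|z_v-\mu_v\|_*,\qquad\varepsilon_N^2=\frac{R^2\kappa P\log(NP)}{N}.
\]

\subsection{Proof of Theorem \ref{th1}}
Let $\alpha_0$ and $\alpha$ be the two terms in \eqref{rate} without the factor $c$. Since $P\le c\max_{\cP}(N/\log N)^{K/(2p+K)}$, we have $\varepsilon_N\le c\alpha$. In all cases of the theorem Lemma \ref{le6} below applies. It gives, for every unit $v$ and every nonrandom $\vartheta^*\in\Theta_v$,
\begin{equation}\label{unit}
e_v\le\|G_{\vartheta^*}(u_v)-\mu_v\|_*+\sqrt2\sum_{w\succ v}(\lambda L)^{r(w)-r(v)}e_w+c\,\varepsilon_N.
\end{equation}

Let $\cV_0$ be the set of units $(S,\phi,1)$ with $S\in\cS_0$ and $\phi\in\Phi_S'$, and let $v$ be one of them. Let $\Psi$ be the map which applies $\psi_{S'}$ to each vector $h_{S'}$ in the list $y_S$ and leaves the coordinates of $x$ unchanged. Take the corresponding product of sets $A_{S'}$ and unit intervals, and let $A$ be the compact part of it which $\Psi$ maps into the unit cube. Almost surely $y_S\in A$, and $\Psi(y_S)$ consists of coordinates of $X^S$ and of values $\mu_w$ with $w\in\cV_0$, $w\prec v$.

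We have $\mu_v=f(y_S)$, where $f$ is a component of $\psi_S\circ g_S$, so $\|f\|_p$ is bounded in terms of the frame. By Lemma \ref{le4} below there is $\vartheta^*\in\Theta_v$ which uses only the inputs just named and has error at most $c\alpha$ when each $z_w$ is replaced by $\mu_w$. With \eqref{lip} and Minkowski's inequality, \eqref{unit} becomes
\begin{equation}\label{system}
e_v\le c\alpha+L\max_{w\in\cV_0,\,w\prec v}e_w+\sqrt2\sum_{w\succ v}(\lambda L)^{r(w)-r(v)}e_w
\qquad(v\in\cV_0),
\end{equation}
where an empty maximum is zero.

In case (i), the sum in \eqref{system} is at most $2RVL\lambda\le c\alpha$. Induction on the level gives $e_v\le c\alpha$ on $\cV_0$.

In case (ii), every unit lies in $\cV_0$. Put $e^*=\max_v(2L)^{-r(v)}e_v$. Dividing \eqref{system} by $(2L)^{r(v)}$ and using $\lambda\le\lambda_0$, we get
\[
e^*\le c\alpha+\tfrac12e^*+\sqrt2\,V\cdot2\lambda L^2\,e^*\le c\alpha+\tfrac34e^*.
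\]
So again $e_v\le c\alpha$.

Finally, condition on the pretraining. Apply the last statement of Lemma \ref{le6}, with the weights which Lemma \ref{le4} provides for $f=g_0$ and the list $y_0$. As before, this gives
\[
\big(\EXP|m_n(X)-m(X)|^2\big)^{1/2}\le c\alpha_0+L\max_{v\in\cV_0}e_v\le c(\alpha_0+\alpha).
\]
The theorem follows from the plug-in bound
\begin{equation}\label{plugin}
\cE(\eta_n)\le2\big(\EXP|m_n(X)-m(X)|^2\big)^{1/2}
\end{equation}
(Theorem 1.1 in Gy\"orfi et al.\ (2002)). \hfill$\Box$

\subsection{Proof of Theorem \ref{th2}}
A \emph{summary} of $X^S$ is a function of $X^S$ and of auxiliary randomness independent of $(X,Y)$. Its \emph{deficiency} is
\[
\df_S(Z)=\inf_{\cK}\TV\big(\cL(X^S,O_S),\cL(\cK Z,O_S)\big).
\]
The infimum is over Markov kernels $\cK$, and $\cK Z$ is a sequence of tokens drawn from $Z$ with fresh randomness. For $S=[l]$ the context is $Y$.

\begin{lemma}\label{le2}
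\textbf{a)} Let $S$ be the disjoint union of $S_1$ and $S_2$, and let $Z_i$ be summaries of $X^{S_i}$ with independent auxiliary randomness. Then
\[
\df_S(Z_1,Z_2)\le\df_{S_1}(Z_1)+\df_{S_2}(Z_2).
\]
\textbf{b)} If $(Z,W)$ is a summary of $X^S$, then
\[
\df_S(Z)\le\df_S(W)+\EXP\TV\big(\cL(O_S|Z,W),\cL(O_S|Z)\big).
\]
\textbf{c)} If $Z$ is a summary of $X^S$ and $U\in[0,1]$ is a function of $O_S$, then
\[
\EXP|U-\EXP\{U|Z\}|^2\le\EXP|U-\EXP\{U|X^S\}|^2+\df_S(Z).
\]
\end{lemma}

\begin{proof}
a) Compare in turn the triples
\[
(\cK_1Z_1,\cK_2Z_2,O_S),\qquad(X^{S_1},\cK_2Z_2,O_S),\qquad(X^{S_1},X^{S_2},O_S).
\]
Since $O_{S_1}=(X^{S_2},O_S)$, the first two arise from $(\cK_1Z_1,O_{S_1})$ and $(X^{S_1},O_{S_1})$ by the same Markov kernel. The last two are rearrangements of $(\cK_2Z_2,O_{S_2})$ and $(X^{S_2},O_{S_2})$. Markov kernels do not increase total variation, so the triangle inequality gives the claim.

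b) Draw $\tilde W$ from $\cL(W|Z)$ with fresh randomness. The distance between the distributions of $(Z,W,O_S)$ and $(Z,\tilde W,O_S)$ is the last term in b). Now apply a kernel for $W$ to $\tilde W$.

c) Let $f(X^S)=\EXP\{U|X^S\}$ with $0\le f\le1$. The randomized predictor $f(\cK Z)$ is no better than $\EXP\{U|Z\}$, and the squared loss takes values in $[0,1]$.
\end{proof}

In the rest of this subsection $c$ depends only on $k$. By Lemma \ref{le7} below, $F$ has a unique stationary point $\bar\theta$, and
\begin{equation}\label{close}
|z_v(\hat\theta,x)-z_v(\bar\theta,x)|\le1/M\quad\text{for all $v$ and $x$}.
\end{equation}
Moreover, the quantity
\begin{equation}\label{zeta}
\zeta=\max_v\Big(\EXP_X|z_v-\phi_v|^2-\min_{\vartheta\in\Theta_v}\EXP_X|G_\vartheta(u_v)-\phi_v|^2\Big)\in[0,4],
\end{equation}
evaluated at $\bar\theta$, satisfies $\EXP\zeta\le c/M$. Put $\omega=(\zeta+1/M)^{1/2}$. In Steps 1--3 we condition on the pretraining, and $z_v$ is evaluated at $\bar\theta$.

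\paragraph{Step 1: Random rounding.}
For $\xi\in[-1,1]^k$, let $[\xi]_M$ be the random vector with independent components whose $i$th component equals $b$ with probability $B_{M,b}(\xi_i)$. Each rounding uses fresh randomness. Each component of $[\xi]_M/M$ is within $4/M$ of the corresponding component of $\xi$.

Let $Z$ consist of the roundings of three vectors of $k$ inputs of a unit $v$, and let $f$ take values in $[0,1]$. Then $\EXP\{f(Z)|X\}=G_\vartheta(u_v)$ for an admissible $\vartheta$ with one channel, whose coefficients are the values of $f$. Jensen's inequality and \eqref{zeta} give
\begin{equation}\label{table}
\EXP|\phi_v-z_v|^2\le\EXP|\phi_v-\EXP\{\phi_v|Z\}|^2+\zeta.
\end{equation}

For an inner node $S\neq[l]$ put $\mu_S=\EXP\{\phi_S|X^S\}$. For a leaf let $\mu_S$ be the token $X^S$, padded to dimension $k$ by repeating a coordinate. For every summary $Z$ of $X^S$ and every function $f$,
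\begin{equation}\label{crude}
\df_S(Z)\le2\Lambda\,\EXP\|\mu_S-f(Z)\|.
\end{equation}
To see this, use Lemma \ref{le2} b) with $W=X^S$, and let $\tilde X^S$ be a conditionally independent copy of $X^S$ given $Z$. By convexity and Definition \ref{de3},
\[
\df_S(Z)\le\EXP\TV\big(\Pi_S(\cdot|X^S),\Pi_S(\cdot|\tilde X^S)\big)\le\Lambda\,\EXP\|\mu_S(X^S)-\mu_S(\tilde X^S)\|,
\]
and the triangle inequality gives \eqref{crude}.

\paragraph{Step 2: Errors add along the tree.}
For each node $S\ne[l]$ we construct a summary $Z_S$ of $X^S$. For a leaf take $Z_S=[\mu_S]_M$. By \eqref{crude}, $\df_S(Z_S)\le c\Lambda\omega$.

Let $S$ be an inner node with children $S_1,S_2$, and put $W=(Z_{S_1},Z_{S_2})$. Let $\xi_j$ be the vector of the outputs of the units $(S,\phi,j)$, where $\phi$ runs over the components of $\phi_S$. Put $Z_j=[\xi_j]_M$ and
\[
a_j=\EXP\|\phi_S-\EXP\{\phi_S|Z_j\}\|^2,\qquad
\Delta_j=\EXP\|\EXP\{\phi_S|Z_j,W\}-\EXP\{\phi_S|Z_j\}\|^2.
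\]
The pair $(Z_j,W)$ consists of three roundings of inputs of the units $(S,\phi,j+1)$. By \eqref{table} and the Pythagorean identity,
\begin{equation}\label{descent}
a_{j+1}-\frac cM\le\EXP\|\phi_S-\xi_{j+1}\|^2\le a_j-\Delta_j+k\zeta
\qquad(1\le j<M).
\end{equation}
For the first inequality we used $Z_{j+1}/M$ as a predictor. Since $0\le a_j\le k$, summing \eqref{descent} shows that $\Delta_j\le c\omega^2$ for some $j<M$. Fix the first such $j$ and put $Z_S=Z_j$ and $\tilde\mu_S=\xi_{j+1}$.

Both $\cL(O_S|Z_S,W)$ and $\cL(O_S|Z_S)$ are mixtures of the $\Pi_S(\cdot|x)$. So Definition \ref{de3} a) and Lemma \ref{le2} a), b) give
\[
\df_S(Z_S)\le\df_{S_1}(Z_{S_1})+\df_{S_2}(Z_{S_2})+\Lambda\sqrt{\Delta_j}.
\]
The tree has fewer than $2l$ nodes, hence $\df_S(Z_S)\le c\,l\Lambda\omega$ for all $S\ne[l]$. By \eqref{descent}, Lemma \ref{le2} c) and $\zeta\le2\omega$,
\begin{equation}\label{pred}
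\EXP\|\tilde\mu_S-\mu_S\|^2=\EXP\|\phi_S-\tilde\mu_S\|^2-\EXP\|\phi_S-\mu_S\|^2
\le k\df_S(Z_S)+k\zeta\le c\,l\Lambda\omega.
\end{equation}
For a leaf we put $\tilde\mu_S=\mu_S$.

\paragraph{Step 3: A good last block.}
Let $S_1,S_2$ be the children of the root. Evaluate the units which form $\tilde\mu_{S_i}$ at $\hat\theta$ instead of $\bar\theta$, and let $Z_i'$ be the rounding of the result with $M_0$ in place of $M$. By \eqref{crude}, \eqref{pred}, \eqref{close} and $M_0\le M$,
\[
\df_{S_i}(Z_i')\le c\Lambda\big((l\Lambda\omega)^{1/2}+1/M_0\big).
\]
As in Step 1, there is an admissible $\vartheta^*$ with one channel such that
\[
G_{\vartheta^*}(u_0)=\EXP\big\{\EXP\{Y|Z_1',Z_2'\}\,\big|\,X\big\}.
\]
Jensen's inequality and Lemma \ref{le2} a), c) give
\[
\EXP|G_{\vartheta^*}(u_0)-m|^2=\EXP|G_{\vartheta^*}(u_0)-Y|^2-\EXP|m-Y|^2\le\df_{S_1}(Z_1')+\df_{S_2}(Z_2').
\]
Now average over the pretraining. Since $\EXP\omega^{1/2}\le cM^{-1/4}$, the choice of $M$ and $M_0$ shows that the left side has mean at most $c\epsilon^2$.

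\paragraph{Step 4: Fine-tuning.}
The function $F_0$ is convex. So inequality \eqref{regret} below, with step size $1/(nP_0)$ and $(nP_0)^2$ steps, gives $\EXP F_0(\hat\vartheta)\le\EXP F_0(\vartheta^*)+15/n$.

A channel has $J=(2M_0+3)^{2k}$ weights. By \eqref{adm}, every admissible $\vartheta$ satisfies $\|\vartheta\|^2\le\|\vartheta\|_1\le J$. The loss $|G_\vartheta(u_0)-Y|^2$ is a quadratic form in $(\vartheta,-1)$ whose $(P_0+1)^2$ coefficients are random variables in $[0,1]$. By Hoeffding's maximal inequality, applied given the pretraining, the largest difference between empirical and true risk has mean at most
\[
(1+J)^2\sqrt{\log(2(P_0+1)^2)/(2n)}.
\]
Since $\log P_0\le c\log P$, the condition on $n$ makes this at most $c/M_0\le c\epsilon^2$. Therefore
\[
\EXP|m_n(X)-m(X)|^2\le c\epsilon^2+(30+J)/n\le c\epsilon^2,
\]
and \eqref{plugin} completes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{th3}}
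a) We use Assouad's method. Write $U=X^{(1)}$. Let the first coordinate $W$ of $X^{(2)}$ be binary, and let all other coordinates outside $X^{(1)}$ be zero. Take $\cS=\{\{1\}\}$ with the single target $W$, and
\[
h=g(U_1,\dots,U_K),\qquad m=g_0(h,U_2,\dots,U_{K_0}).
\]
Given $U$, let $W$ and $Y$ be independent with means $h$ and $m$. This is a complete model with $A_{\{1\}}=[0,1]$ and $\psi(t)=t$ on $[0,1]$. Linear maps are cut off smoothly outside the unit cube.

Let $m=h$, and let $(U_1,\dots,U_K)$ be uniform on the points $b/M$ with $b\in[M]^K$. The other coordinates of $U$ are zero. For independent uniform signs $a_b$ put
\[
g(u)=\frac12+\frac{M^{-p}}4\sum_ba_b\,\chi(Mu-b),
\]
where $\chi$ is smooth, $\chi(0)=1$, and $\chi$ is supported in $(-1/2,1/2)^K$. Then $\|g\|_p$ is bounded uniformly in $M$. A wrong decision at the point $b/M$ costs $M^{-p}/2$.

Condition on the test point $b/M$ and on all signs but $a_b$. The classifier has to find $a_b$ from the data and from the test value of $W$. Each binary observation at $b/M$ contributes at most $\frac43M^{-2p}$ to the Kullback--Leibler divergence between the two hypotheses. For $M=\lceil4(n+N)^{1/(2p+K)}\rceil$ the total is at most
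\[
\tfrac43M^{-2p}\big((2n+N)M^{-K}+1\big)\le\tfrac18.
\]
By Pinsker's inequality the decision is wrong with probability at least $3/8$. So the average of $\cE(\eta_n)$ over the signs is at least $\frac3{16}M^{-p}$.

For the other term take $h=U_1$ and use the same construction for $g_0$, with $(p_0,K_0)$ in place of $(p,K)$. Now only the $n$ labels depend on the signs, so $M=\lceil4n^{1/(2p_0+K_0)}\rceil$ suffices.

b) Let $\tilde Y=2Y-1$ be a uniform sign, let $\beta=3/\sqrt{l-1}$, and let $a\in\{-1,1\}^{l-1}$. Given $Y$, let the tokens be independent and binary, with means $(1+a_i\beta\tilde Y)/2$ for $i<l$ and $1/2+\tilde Y/4$ for $i=l$. Use the tree whose inner nodes are the prefixes. For a proper prefix, $\nu$ and $\nu'$ are mixtures of the two distributions of the context given $Y$. Their distance is twice the difference of the means of $X^{(l)}$. So the distribution is $(1,2)$-observable.

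By Hoeffding's inequality, the sign of $\sum_{i<l}a_i(2X^{(i)}-1)$ misclassifies with probability at most $e^{-9/2}<0.012$.

Now let $a$ be uniform, and reveal the labels of all $n'=n+N$ texts. Given the data, the $a_i$ are independent. Let $\bar a_i$ be their means. The information about $a_i$ consists of $n'$ independent signs with mean $a_i\beta$. If $f_+$ and $f_-$ are their two possible joint densities, then
\[
\EXP\bar a_i^2=\int\frac{(f_+-f_-)^2}{2(f_++f_-)}\le\int(\sqrt{f_+}-\sqrt{f_-})^2
=2-2(1-\beta^2)^{n'/2}\le2n'\beta^2.
\]
Given the data, the test pair has the above distribution with $\bar a$ in place of $a$. By Pinsker's inequality its distance from the distribution with $a=0$ is at most $(\beta^2\sum_i\bar a_i^2/2)^{1/2}$. This has mean at most $9\sqrt{n'/(l-1)}\le0.09$. For $a=0$ every classifier errs with probability at least $1/4$. So the average of $\cE(\eta_n)$ is at least $1/4-0.09-0.012>1/7$. \hfill$\Box$

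\subsection{Approximation by Transformer encoders}
The next lemma uses attention to multiply, as Gurevych, Kohler and \c{S}ahin (2021) do.

\begin{lemma}\label{le3}
The network of Section \ref{se2} is computed by an encoder with
\[
O\big(dl+q^2(K_{\max}+Q)(P+P_0)\big)
\]
layers, heads and hidden neurons per layer, and with segments of dimension $2(l+d)$. Each trained weight is one entry of a matrix $W_2$, all other weights are fixed, and each output is a fixed linear function of the final state. The position codes may be sinusoidal.
\end{lemma}

\begin{proof}
Choose $l$ coordinates on which $\pi_1,\dots,\pi_l$ are linearly independent, and never write to them. Every function of the position is a linear function of these coordinates. This includes the constant one, the indicator of a position, and each coordinate of the position code. Let $E$ copy the token into $d$ other coordinates. In each segment choose one further coordinate as a \emph{register}. Its \emph{content} is its value minus the position code. The contents and the token are then linear functions of the state, and all contents are initially zero.

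We use three operations. Each writes the same number into a fresh register at all positions.
\begin{itemize}
\item Take the query $1$, the key $\mathbf 1\{j=j_0\}$, and a coordinate of the token as value. The head fetches this coordinate of $x^{(j_0)}$.
\item Take two contents as query and key, and the value $1$. All scores are equal, so the head writes the product, however ties are broken.
\item A feedforward layer writes any linear combination of positive parts of affine functions of the contents. This includes affine functions, as $t=t_+-(-t)_+$.
\end{itemize}
Since $B(t)=\frac1{q!}\sum_{i=0}^{q+1}(-1)^i\binom{q+1}i(t-i)_+^q$, each product of B-splines takes $O(q^2(K_{\max}+Q))$ operations. These products are nonnegative. So one feedforward layer, in which $\theta_v$ is a row of $W_2$, computes $z_v$. The last block is treated in the same way.

Sinusoidal codes consist of $\sin(j\omega)$ and $\cos(j\omega)$ for at least $l$ distinct frequencies $\omega\in(0,1]$. A linear relation between them gives a polynomial of degree less than $l$ with $l$ distinct zeros $e^{\mathrm i\omega}$. So they are linearly independent.
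\end{proof}

The inputs of a unit may have more components than the function it has to learn has arguments. The $Q$ coarse factors in a channel deal with this by selecting local coordinates.

\begin{lemma}\label{le4}
Let $1\le p\le\bar p\le q$ with $\bar p\ge2$, and let $A\subset\R^K$ be compact. Let $\Psi:\R^K\to\R^J$ agree near $A$ with a map of finite norm $\|\cdot\|_{\bar p}$. Assume that $\Psi$ is injective on $A$, that its derivative has rank $K$ on $A$, and that $\Psi(A)\subseteq[0,1]^J$. For every $C'$ there are $R_0$ and $c$ with the following property. If $Q=R'=R\ge R_0$, $(K,M)\in\cM$ and $\|f\|_p\le C'$, then some admissible $\vartheta$ satisfies
\[
|G_\vartheta(\Psi(y))-f(y)|\le cM^{-p}\qquad(y\in A).
\]
\end{lemma}

\begin{proof}
We use cardinal spline quasi-interpolation (de Boor, H\"ollig and Riemenschneider (1993), Chapter III). There is a finitely supported sequence $(w_j)_{j\in\Z^K}$, depending only on $q$ and $K$, such that
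\[
I_Mg(t)=\sum_{b\in\Z^K}c_b(g)\prod_{i=1}^KB(Mt_i-b_i),\qquad c_b(g)=\sum_jw_j\,g\Big(\frac{b+j}M\Big),
\]
reproduces all polynomials of degree at most $q$. Taylor's theorem and the Lipschitz continuity of $g$ then give
\begin{equation}\label{quasi}
|I_Mg-g|\le c\|g\|_pM^{-p},\qquad|c_b(g)|+M|c_{b+\mathbf e_i}(g)-c_b(g)|\le c\|g\|_p.
\end{equation}

By the inverse function theorem and compactness, $A$ is covered by open sets $U_1,\dots,U_s$ with the following property. For each $i$ there are a map $\Psi_i$ formed by $K$ components of $\Psi$ and a map $\rho_i$ with $\|\rho_i\|_{\bar p}<\infty$, such that $\rho_i(\Psi_i(y))=y$ on $U_i$. Here $\rho_i$ is a local inverse times a cutoff function. Put $f_i=f\circ\rho_i$. Then $\|f_i\|_p\le c$.

Since $\Psi$ is a homeomorphism from $A$ onto $\Psi(A)$, the sets $\Psi(U_i\cap A)$ form a relatively open cover of $\Psi(A)$. This cover has a positive Lebesgue number. The functions $\chi_{b'}(u)=\prod_{j\le J}B_{Q,b'_j}(u_j)$ sum to one on $[0,1]^J$ and have supports of diameter $O(1/Q)$. So for large $Q$ we can assign to each $b'$ an index $i(b')$ such that $y\in A$ and $\chi_{b'}(\Psi(y))\ne0$ imply $y\in U_{i(b')}$. By \eqref{quasi}, the function
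\[
\sum_{b'}\chi_{b'}(\Psi(y))\,I_Mf_{i(b')}(\Psi_{i(b')}(y))
\]
is within $cM^{-p}$ of $f$ on $A$.

For $Q\ge J$, the terms with $i(b')=i$ form one channel. Its coefficients are $c_b(f_i)\mathbf 1\{i(b')=i\}$, taken constant in the $Q-J$ unused indices. By \eqref{quasi} both sums in \eqref{adm} are at most $cs$. This bound depends neither on $Q$ nor on $M$.
\end{proof}

\subsection{Analysis of gradient descent}
In this subsection and the next, $c$ is an absolute constant and $\lambda\le\lambda_0$. For $w\succ v$ let $\partial_vz_w$ be the total derivative of $z_w$ with respect to the value $z_v$. It depends on $x$ only through $x^{S_w}$. By \eqref{lip} and induction, $|\partial_vz_w|\le L^{r(w)-r(v)}$. Write $z_v=\langle\theta_v,\mathbf B_v\rangle$, where $\mathbf B_v$ is the vector of products of B-splines. The chain rule gives
\begin{equation}\label{grad}
\lambda^{-r(v)}\nabla_{\theta_v}F=\EXP_N\{\rho_v\mathbf B_v\}+\frac{\theta_v}N,\qquad
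\rho_v=z_v-\phi_v+\sum_{w\succ v}\lambda^{r(w)-r(v)}(z_w-\phi_w)\,\partial_vz_w.
\end{equation}
The last sum is at most $2RVL\lambda$ in absolute value, so $|\rho_v|\le4R$. For $\vartheta^*\in\Theta_v$ put
\[
\delta_v=z_v-G_{\vartheta^*}(u_v)=\langle\theta_v-\vartheta^*,\mathbf B_v\rangle.
\]
All weights lie in $[-R,R]$, so \eqref{grad} implies
\begin{equation}\label{vi}
\EXP_N\{\delta_v\rho_v\}\le\langle\lambda^{-r(v)}\nabla_{\theta_v}F,\theta_v-\vartheta^*\rangle+2R^2P/N.
\end{equation}

\begin{lemma}\label{le5}
Let $\Xi=P^6$, $0<\nu\le1/(4\Xi^2)$ and $\|\dot\theta\|_\nu^2=\sum_v\nu^{r(v)}\|\dot\theta_v\|^2$. On $\Theta$, the first and second derivatives of $z_v$ in a direction $\dot\theta$ satisfy
\[
|\dot z_v|\le2\Xi\,\nu^{-r(v)/2}\|\dot\theta\|_\nu,\qquad
|\ddot z_v|\le8\Xi^2\nu^{1/2-r(v)}\|\dot\theta\|_\nu^2.
\]
\end{lemma}

\begin{proof}
We have $|B|,|B'|\le1$ and $|B''|\le2$, and each of $2R$, $M$ and $K+Q$ is at most $P$. Hence the derivatives $\partial_\vartheta G$, $\partial_uG$, $\partial_\vartheta\partial_uG$ and $\partial_u^2G$ have norm at most $\Xi$, where weights carry the Euclidean norm and inputs the maximum norm. Also $\partial_\vartheta^2G=0$. Let $\|\dot\theta\|_\nu=1$ and $r=r(v)$, so that $\|\dot\theta_v\|\le\nu^{-r/2}$. By induction on $r$,
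\begin{align*}
|\dot z_v|&\le\Xi\big(\|\dot\theta_v\|+\|\dot u_v\|_\infty\big)\le\Xi\nu^{-r/2}(1+2\Xi\sqrt\nu),\\
|\ddot z_v|&\le\Xi\big(2\|\dot\theta_v\|\|\dot u_v\|_\infty+\|\dot u_v\|_\infty^2+\|\ddot u_v\|_\infty\big)
\le\Xi^2\nu^{1/2-r}(4+4\Xi\sqrt\nu+8\Xi\nu).
\end{align*}
The claim follows from $2\Xi\sqrt\nu\le1$.
\end{proof}

\begin{lemma}\label{le6}
Let $v$ be a unit and $\gamma=s_v\lambda^{r(v)}$. Assume that $\gamma\le1/N$ and $T\ge N/\gamma$, or that $\hat\theta$ is a stationary point. Then \eqref{unit} holds for every nonrandom $\vartheta^*\in\Theta_v$. Similarly, given the pretraining, every admissible $\vartheta^*$ of the last block satisfies
\[
\EXP|m_n(X)-m(X)|^2\le\EXP_X|G_{\vartheta^*}(u_0)-m|^2+c\,R^2P_0\log(nP_0)/n.
\]
\end{lemma}

\begin{proof}
Let $g^t=\lambda^{-r(v)}\nabla_{\theta_v}F(\theta^t)$. By \eqref{grad}, $\|g^t\|^2\le25R^2P$. Projections are nonexpansive, so
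\[
\|\theta_v^{t+1}-\vartheta^*\|^2\le\|\theta_v^t-\vartheta^*\|^2-2\gamma\langle g^t,\theta_v^t-\vartheta^*\rangle+\gamma^2\|g^t\|^2.
\]
This holds however the other units move. Summation gives
\begin{equation}\label{regret}
\frac1T\sum_{t=T}^{2T-1}\langle g^t,\theta_v^t-\vartheta^*\rangle\le R^2P\Big(\frac2{\gamma T}+\frac{25\gamma}2\Big).
\end{equation}
By \eqref{vi}, the value of $\EXP_N\{\delta_v\rho_v\}$ at $\hat\theta$ therefore has mean at most $17R^2P/N$. For a stationary point this follows directly from \eqref{vi}. With Lemma \ref{le8} a) below we obtain, at $\hat\theta$,
\begin{equation}\label{popul}
\EXP\{\delta_v\rho_v-\tfrac14\delta_v^2\}\le c\,\varepsilon_N^2.
\end{equation}

For $w\succeq v$, the factor which multiplies $\phi_w$ in $\delta_v\rho_v$ depends on $X$ only through $X^{S_w}$. So in \eqref{popul} we may replace $\rho_v$ by $z_v-\mu_v+\beta_v$, where
\[
\beta_v=\sum_{w\succ v}\lambda^{r(w)-r(v)}(z_w-\mu_w)\,\partial_vz_w.
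\]
Now use
\[
2\delta_v(z_v-\mu_v)=(z_v-\mu_v)^2+\delta_v^2-(G_{\vartheta^*}(u_v)-\mu_v)^2,
\qquad2\delta_v\beta_v\ge-\tfrac12\delta_v^2-2\beta_v^2.
\]
The terms in $\delta_v^2$ cancel, and \eqref{popul} becomes
\[
e_v^2\le\|G_{\vartheta^*}(u_v)-\mu_v\|_*^2+2\|\beta_v\|_*^2+c\,\varepsilon_N^2.
\]
Taking square roots and using $|\partial_vz_w|\le L^{r(w)-r(v)}$ gives \eqref{unit}.

Given the pretraining, the last block is a network with a single unit. Its input is $u_0$, its target is $Y$, its sample size is $n$, and $\beta_v=0$. Its step size and number of steps satisfy the assumptions. So the same argument proves the last statement.
\end{proof}

\begin{lemma}\label{le7}
Under the assumptions of Theorem \ref{th2}, $F$ has a unique stationary point $\bar\theta$, inequality \eqref{close} holds, and the quantity \eqref{zeta} satisfies $\EXP\zeta\le c/M$.
\end{lemma}

\begin{proof}
We have $P\ge(2M+3)^{3k}>10^3$, and each of $V,L,\kappa,M$ is at most $P$. As $N\ge P^5$, the value $\lambda=N^{-8}$ is at most $\lambda_0$ and at most $1/(4\Xi^2)$. For $\|\dot\theta\|_\lambda=1$ the second derivative of $F$ in direction $\dot\theta$ is
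\[
\frac1N+\sum_v\lambda^{r(v)}\EXP_N\dot z_v^2+\sum_v\lambda^{r(v)}\EXP_N\{(z_v-\phi_v)\ddot z_v\}.
\]
By Lemma \ref{le5} with $\nu=\lambda$, the first sum lies in $[0,4P^{13}]$. The second is at most $16P^{13}N^{-4}\le1/(2N)$ in absolute value. So the second derivative lies in $[1/(2N),N^3]$.

The iteration \eqref{gd} is projected gradient descent with step size $N^{-3}$ in the Hilbert norm $\|\cdot\|_\lambda$. It is therefore a contraction of $\Theta$ with factor $1-1/(2N^4)$, and its fixed point $\bar\theta$ is the only stationary point. By Lemma \ref{le5}, for $t\ge N^5$,
\[
|z_v(\theta^t,x)-z_v(\bar\theta,x)|\le2P^6N^{4\kappa}\cdot2\sqrt P\,e^{-N/2}\le1/M,
\]
because $\kappa,M\le P\le N^{1/5}$ and $N>10^{15}$.

At $\bar\theta$, \eqref{vi} gives $\EXP_N\{\delta_v\rho_v\}\le2P/N$ for all $\vartheta^*\in\Theta_v$. By convexity of the square and $|\delta_v|\le2$,
\[
\EXP_N|z_v-\phi_v|^2-\EXP_N|G_{\vartheta^*}(u_v)-\phi_v|^2\le2\EXP_N\{\delta_v(z_v-\phi_v)\}\le4P/N+8VL\lambda.
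\]
The function $G_{\vartheta^*}(u_v)$ is the output of unit $v$ at another point of $\Theta$. So Lemma \ref{le8} b) applies to both terms and gives $\EXP\zeta\le4P/N+8VL\lambda+c\varepsilon_N\le c/P$.
\end{proof}

\subsection{A uniform bound on the generalization error}

\begin{lemma}\label{le8}
\textbf{a)} For every unit $v$ and every $\vartheta^*\in\Theta_v$,
\[
\EXP\sup_{\theta\in\Theta}\Big((\EXP_X-\EXP_N)\{\delta_v\rho_v\}-\tfrac14\EXP_X\delta_v^2\Big)\le c\,\varepsilon_N^2.
\]
\textbf{b)} $\displaystyle\EXP\max_v\sup_{\theta\in\Theta}\big|(\EXP_X-\EXP_N)|z_v-\phi_v|^2\big|\le cR\,\varepsilon_N$.
\end{lemma}

\begin{proof}
By Lemma \ref{le5} with $\nu=1/(4\Xi^2)$, the gradient and the Hessian of each $z_w$ have Euclidean operator norm at most $P^{c\kappa}$ on $\Theta$. We have $\delta_v=\langle\nabla_{\theta_v}z_v,\theta_v-\vartheta^*\rangle$ and
\[
\delta_v\rho_v=\sum_{w\succeq v}\lambda^{r(w)-r(v)}(z_w-\phi_w)\langle\nabla_{\theta_v}z_w,\theta_v-\vartheta^*\rangle.
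\]
So $\delta_v\rho_v$, $\delta_v^2$ and $|z_v-\phi_v|^2$ are Lipschitz in $\theta$ with constant $P^{c\kappa}$, uniformly in $x$. Since $\Theta\subseteq[-R,R]^P$, we may replace $\Theta$, at a cost of $c/N$, by a finite subset $\Theta'$ with $\log|\Theta'|\le c\,\kappa P\log(NP)$.

For a), note that $|\delta_v\rho_v|\le8R^2$ and $\EXP_X(\delta_v\rho_v)^2\le16R^2\EXP_X\delta_v^2$. For fixed $\theta$, Bernstein's inequality shows that with probability at least $1-e^{-t}$,
\[
(\EXP_X-\EXP_N)\{\delta_v\rho_v\}\le\Big(\frac{32R^2t\,\EXP_X\delta_v^2}N\Big)^{1/2}+\frac{11R^2t}N
\le\frac14\EXP_X\delta_v^2+\frac{43R^2t}N.
\]
A union bound over $\Theta'$ and integration over $t$ give a). Part b) is Hoeffding's maximal inequality for $V|\Theta'|$ functions with values in $[0,4R^2]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} Allen-Zhu, Z., and Li, Y. (2023). Backward feature correction: How deep learning performs deep (hierarchical) learning. \emph{Conference on Learning Theory}. arXiv:2001.04413.

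\bibitem{BHR} de Boor, C., H\"ollig, K., and Riemenschneider, S. (1993). \emph{Box Splines}. Springer.

\bibitem{CW} Cagnetta, F., and Wyart, M. (2024). Towards a theory of how the structure of language is acquired by deep neural networks. \emph{Advances in Neural Information Processing Systems}, \textbf{37}.

\bibitem{Da} Daniely, A. (2026). Deep networks learn deep hierarchical models. arXiv:2601.00455.

\bibitem{De} Devlin, J., Chang, M.-W., Lee, K., and Toutanova, K. (2019). BERT: Pre-training of deep bidirectional Transformers for language understanding. arXiv:1810.04805.

\bibitem{Ge} Ge, J., Tang, S., Fan, J., and Jin, C. (2023). On the provable advantage of unsupervised pretraining. arXiv:2303.01566.

\bibitem{GH} Globus-Harris, I., Harrison, D., Kearns, M., Roth, A., and Sorrell, J. (2023). Multicalibration as boosting for regression. arXiv:2301.13767.

\bibitem{GKS} Gurevych, I., Kohler, M., and \c{S}ahin, G. G. (2021). On the rate of convergence of a classifier based on a Transformer encoder. arXiv:2111.14574.

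\bibitem{GKKW} Gy\"orfi, L., Kohler, M., Krzy\.zak, A., and Walk, H. (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.

\bibitem{Ha} Harris, Z. S. (1954). Distributional structure. \emph{Word}, \textbf{10}, pp.\ 146--162.

\bibitem{HJ} H\'ebert-Johnson, U., Kim, M. P., Reingold, O., and Rothblum, G. N. (2018). Multicalibration: Calibration for the (computationally-identifiable) masses. \emph{International Conference on Machine Learning}.

\bibitem{HKZ} Hsu, D., Kakade, S. M., and Zhang, T. (2012). A spectral algorithm for learning hidden Markov models. \emph{Journal of Computer and System Sciences}, \textbf{78}, pp.\ 1460--1480.

\bibitem{KRR} Kearns, M., Roth, A., and Ryu, E. (2025). Networked information aggregation via machine learning. arXiv:2507.09683.

\bibitem{KK23} Kohler, M., and Krzy\.zak, A. (2023). On the rate of convergence of an over-parametrized Transformer classifier learned by gradient descent. arXiv:2312.17007.

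\bibitem{KK25} Kohler, M., and Krzy\.zak, A. (2025). Estimation of hierarchical composition models by deep neural network regression estimates learned by gradient descent. Preprint, TU Darmstadt.

\bibitem{KL} Kohler, M., and Langer, S. (2021). On the rate of convergence of fully connected deep neural network regression estimates. \emph{Annals of Statistics}, \textbf{49}, pp.\ 2231--2249.

\bibitem{KFW} Korchinski, D. J., Favero, A., and Wyart, M. (2026). Learn from your own latents and not from tokens: A sample-complexity theory. arXiv:2605.27734.

\bibitem{LC} Le Cam, L. (1964). Sufficiency and approximate sufficiency. \emph{Annals of Mathematical Statistics}, \textbf{35}, pp.\ 1419--1455.

\bibitem{Lee} Lee, C.-Y., Xie, S., Gallagher, P., Zhang, Z., and Tu, Z. (2015). Deeply-supervised nets. \emph{International Conference on Artificial Intelligence and Statistics}.

\bibitem{LSS} Littman, M. L., Sutton, R. S., and Singh, S. (2001). Predictive representations of state. \emph{Advances in Neural Information Processing Systems}, \textbf{14}.

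\bibitem{Mo} Mossel, E. (2016). Deep learning and hierarchical generative models. arXiv:1612.09057.

\bibitem{MR} Mossel, E., and Roch, S. (2006). Learning nonsingular phylogenies and hidden Markov models. \emph{Annals of Applied Probability}, \textbf{16}, pp.\ 583--614.

\bibitem{Ren} Ren, Y., Dandi, Y., Krzakala, F., and Lee, J. D. (2026). Provable learning of random hierarchy models and hierarchical shallow-to-deep chaining. arXiv:2601.19756.

\bibitem{SMA} Saunshi, N., Malladi, S., and Arora, S. (2021). A mathematical exploration of why language models help solve downstream tasks. \emph{International Conference on Learning Representations}.

\bibitem{SH} Schmidt-Hieber, J. (2020). Nonparametric regression using deep neural networks with ReLU activation function. \emph{Annals of Statistics}, \textbf{48}, pp.\ 1875--1897.

\bibitem{TT} Tinati, M., and Tu, S. (2026). On the asymptotics of self-supervised pre-training: Two-stage M-estimation and representation symmetry. arXiv:2603.27631.

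\bibitem{Va} Vaswani, A., Shazeer, N., Parmar, N., Uszkoreit, J., Jones, L., Gomez, A., Kaiser, L., and Polosukhin, I. (2017). Attention is all you need. arXiv:1706.03762.

\bibitem{WXM} Wei, C., Xie, S. M., and Ma, T. (2021). Why do pretrained language models help in downstream tasks? An analysis of head and prompt tuning. \emph{Advances in Neural Information Processing Systems}, \textbf{34}.

\bibitem{WC} Wu, J., and Cai, C. (2026). Transformer-based masked diffusion models provably learn distributions with latent structure. arXiv:2610.12544.

\bibitem{Zi} Zinkevich, M. (2003). Online convex programming and generalized infinitesimal gradient ascent. \emph{International Conference on Machine Learning}.

\end{thebibliography}
\end{document}
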